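# Bregman Klee sets are singletons: a proof by one maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Wang, Ye and Yuan proved that a compact set with unique Bregman farthest points is a singleton. We give a short proof that maximizes the gap in Jensen's inequality and differentiates once along a segment. Beyond calculus, it uses only the fact that the convex hull of a compact set in Euclidean space is compact. An extension of the argument shows that, for Legendre functions, the set need not be assumed closed or bounded.

## 1. Introduction

Let $U\subseteq\mathbb R^n$ be open and convex, and let $f\colon U\to\mathbb R$ be differentiable and strictly convex. The *Bregman distance* is
$$D(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle\qquad(x,y\in U).$$
By strict convexity, $D(x,y)>0$ unless $x=y$. Given $C\subseteq U$, a *farthest point* of $C$ from $y$ is a maximizer of $D(\cdot,y)$ over $C$. A *right farthest point* is a maximizer of $D(y,\cdot)$ over $C$.

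**Theorem 1.** *Let $C\subseteq U$ be nonempty and compact. If every $y\in\operatorname{conv}C$ has exactly one farthest point in $C$, then $C$ is a singleton.*

This contains the main theorem of Bauschke, Wang, Ye and Yuan [5, Theorem 4.4]. They assume uniqueness at every $y\in U$, and they require $f$ to be a Legendre function with $f(x)/\|x\|\to\infty$ as $\|x\|\to\infty$ (supercoercivity).

Here a *Legendre function* is a lower semicontinuous convex function $f\colon\mathbb R^n\to(-\infty,+\infty]$ that is differentiable and strictly convex on $U=\operatorname{int}\operatorname{dom}f\neq\varnothing$, and for which $\|\nabla f(x)\|\to\infty$ as $x$ tends to any boundary point of $U$.

### Known results and proofs

The case $f=\frac12\|\cdot\|^2$ is Klee's theorem [11]. For Bregman distances, I know of four earlier arguments. In describing them, $Q$ denotes the farthest-point map.

1. The first proof in [5] shows that $-Q\circ\nabla f^*$ is continuous and maximal monotone. It then applies the Brézis–Haraux range theorem.
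2. The second proof in [5] computes the subdifferential of an auxiliary conjugate function. It then applies Soloviov's convexity theorem.
3. Bauschke, Macklem, Sewell and Wang [3, Theorem 3.2] treat right farthest points. They use coercivity and Bregman projections to show that the farthest-distance function has a minimizer in $U$. They then apply the Ioffe–Tikhomirov formula for the subdifferential of a supremum. Bauschke, Macklem and Wang [4, Theorem 4.3] dualize this result, which removes supercoercivity from [5].
4. The classical fixed-point argument for norms also carries over, and gives Theorem 1 as stated. One proves that $Q$ is continuous and applies Brouwer's theorem on $\operatorname{conv}C$.

The third argument is the most elementary. The fourth is the shortest, but it rests on Brouwer's theorem. For related work, including extensions to Banach spaces, see [8, 13, 16].

### What is new

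The main contribution is the proof of Theorem 1 in Section 2. Each argument above must control how farthest points vary with the base point, either through continuity of $Q$ or through the derivative of a supremum. Our proof has no such step. It also uses no conjugate function, separation theorem, minimax theorem or fixed-point theorem, and it does not use continuity of $\nabla f$.

Section 3 extends the proof to remove all assumptions on $C$.

**Theorem 2.** *Let $f$ be a Legendre function and let $C$ be any nonempty subset of $U$. If every $y\in U$ has exactly one farthest point in $C$, then $C$ is a singleton. The same holds for right farthest points.*

The theorems quoted from [3, 4, 5] assume that $C$ is compact. For right farthest points, [3, Proposition 3.4] allows nonclosed $C$, provided that $\overline C$ is a compact subset of $U$ and the farthest-point map is continuous. The Euclidean case of Theorem 2 is classical; see [1].

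To my knowledge, this proof of Theorem 1 and the general statement of Theorem 2 are new. However, I have not consulted the full texts of [8, 13, 16].

### Origin of the idea

The Jensen gap $\sum\lambda_if(c_i)-f(\sum\lambda_ic_i)$ is the *Bregman information* of [2]. Maximizing it is the familiar dual of the smallest enclosing ball problem. In the Euclidean case this is variance maximization [7, 12, 14]. For entropy it is the channel capacity problem, whose optimality conditions [9, Theorem 4.5.1] correspond to (1) and (2) below. Lifting points to the graph of $f$ is also standard [6].

The point $y$ that we construct is the Chebyshev center studied in [4, Theorem 5.2]. Our observation is that the maximization problem proves the theorem on its own. Neither the enclosing ball problem nor a duality theorem is needed.

## 2. Proof of Theorem 1

The set
$$K=\operatorname{conv}\{(c,f(c)):c\in C\}\subseteq(\operatorname{conv}C)\times\mathbb R$$
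is compact, being the convex hull of a compact set. Choose $(y,r)\in K$ for which $\rho=r-f(y)$ is largest.

Let $c\in C$. The segment from $(y,r)$ to $(c,f(c))$ lies in $K$, so the function
$$t\mapsto r+t\,(f(c)-r)-f\big(y+t(c-y)\big),\qquad 0\le t\le 1,$$
is largest at $t=0$. Its derivative there is $f(c)-r-\langle\nabla f(y),c-y\rangle=D(c,y)-\rho$. Hence
$$D(c,y)\le\rho\qquad\text{for all }c\in C.\tag{1}$$

Write $(y,r)=\sum_i\lambda_i\,(c_i,f(c_i))$ with $c_i\in C$, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Since $\sum_i\lambda_i(c_i-y)=0$,
$$\sum_i\lambda_iD(c_i,y)=r-f(y)=\rho.\tag{2}$$

By (1) and (2), every $c_i$ is a farthest point from $y$. By uniqueness the $c_i$ all coincide, so they equal their average $y$. Thus $y$ is its own farthest point, and $D(c,y)\le D(y,y)=0$ for all $c\in C$. Therefore $C=\{y\}$. ∎

**The compactness fact.** For completeness, here is Carathéodory's argument that $\operatorname{conv}S$ is compact when $S\subseteq\mathbb R^d$ is. Suppose a convex combination $\sum\lambda_iz_i$ has more than $d+1$ positive weights. Pick $\mu\ne0$ with $\sum\mu_i=0$ and $\sum\mu_iz_i=0$. Replace $\lambda$ by $\lambda-t\mu$, increasing $t$ from $0$ until a weight vanishes. Repeating this shows that $d+1$ points always suffice. So $\operatorname{conv}S$ is a continuous image of the product of a simplex with $S^{d+1}$.

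This completes the proof of the main theorem of [5]. The remaining sections are supplements.

## 3. Proof of Theorem 2

We use two textbook properties of a Legendre function $f$.

**(L1)** If $y$ is a boundary point of $U$, $c\in U$ and $y_t=y+t(c-y)$, then $\langle\nabla f(y_t),c-y\rangle\to-\infty$ as $t\downarrow0$ [15, Lemma 26.2].

**(L2)** The conjugate $f^*$ is a Legendre function. The map $\nabla f$ is a homeomorphism from $U$ onto the open set $U^*=\operatorname{int}\operatorname{dom}f^*$, with inverse $\nabla f^*$ [15, Theorem 26.5].

Assume that every point of $U$ has exactly one farthest point in $C$. For $z\in U$, the functions $D(\cdot,z)$ and $f-\langle\nabla f(z),\cdot\rangle$ differ by a constant. Hence
$$f-\langle s,\cdot\rangle\ \text{ attains its supremum over } C\text{ for every }s\in U^*.\tag{3}$$
We repeat the argument of Section 2 with the closure $G$ of $\{(c,f(c)):c\in C\}$.

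**Step 1: $G$ is compact.** Fix $z\in U$, and let $e_1,\dots,e_n$ be the standard basis. For small $\varepsilon>0$, (3) applies to all the vectors $\nabla f(z)\pm\varepsilon e_j$. Hence $D(c,z)+\varepsilon\|c\|_\infty$ is bounded above on $C$. Both terms are nonnegative, so $C$ is bounded and $D(\cdot,z)$ is bounded on $C$. It follows that $f$ is bounded on $C$, and $G$ is compact.

**Step 2: maximize the gap.** The compact set $K=\operatorname{conv}G$ lies in the epigraph of $f$, since that epigraph is closed and convex. So $(x,a)\mapsto a-f(x)$ is finite and upper semicontinuous on $K$. It attains its maximum $\rho$ at some $(y,r)$, where $y\in\operatorname{dom}f\subseteq\overline U$.

Let $c\in C$ and $0<t\le1$. Then $y_t=y+t(c-y)$ lies in $U$. Maximality and convexity give, respectively, the two inequalities
$$f(c)-r\le\frac{f(y_t)-f(y)}t\le\langle\nabla f(y_t),c-y\rangle.$$
By (L1), $y$ is not a boundary point of $U$, so $y\in U$. Letting $t\downarrow0$ in the first inequality gives (1).

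The affine function
$$\ell(x,a)=a-f(y)-\langle\nabla f(y),x-y\rangle$$
is therefore at most $\rho$ on $G$, while $\ell(y,r)=\rho$. So $(y,r)$ is a convex combination of points $(p,b)\in G$ with $\ell(p,b)=\rho$.

**Step 3: each such $p$ is a farthest point of $C$ from $y$.** Choose $c_k\in C$ with $(c_k,f(c_k))\to(p,b)$. Then $D(c_k,y)\to\rho$.

Suppose that $p\notin C$. Define a function $m$ on $U$ as follows.

- If $p\in U$, let $m(x)=D(x,p)$.
- If $p\notin U$, let $m(x)=\langle v,x-p\rangle$, with $v$ chosen so that $m>0$ on the open convex set $U$.

In both cases $m>0$ on $C$ and $m(c_k)\to0$. So for $0<\varepsilon<1$, the function $D(\cdot,y)-\varepsilon m$ has supremum $\rho$ over $C$ and does not attain it.

Up to a positive factor and an additive constant, this function is $f-\langle s_\varepsilon,\cdot\rangle$, where in the two cases
$$s_\varepsilon=\frac{\nabla f(y)-\varepsilon\nabla f(p)}{1-\varepsilon}\qquad\text{and}\qquad s_\varepsilon=\nabla f(y)+\varepsilon v.$$
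For small $\varepsilon$ we have $s_\varepsilon\in U^*$, which contradicts (3). (The first perturbation is the ray construction of [5, Proposition 3.1].)

Hence $p\in C$, and $D(p,y)=\lim_k D(c_k,y)=\rho$. By (1), $p$ is a farthest point from $y$.

**Conclusion.** The point $y$ is a convex combination of its farthest points. By uniqueness it is its own farthest point, and so $C=\{y\}$.

**Right farthest points.** By (L2) and the identity $f^*(\nabla f(x))=\langle\nabla f(x),x\rangle-f(x)$,
$$D_f(y,c)=D_{f^*}\big(\nabla f(c),\nabla f(y)\big)\qquad(y,c\in U).$$
Suppose every point of $U$ has exactly one right farthest point in $C$. Then every point of $U^*$ has exactly one $D_{f^*}$-farthest point in $\nabla f(C)$. By the case already proved, $\nabla f(C)$ is a singleton, and hence so is $C$. ∎

If $C$ is compact, the last paragraph needs only Theorem 1 and (L2). This recovers [5, Theorem 7.2] and [3, Theorem 3.2].

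## 4. The equivalent conditions in [5]

The characterizations in [5, Theorem 6.5] also follow directly. Let $f$ be a supercoercive Legendre function, so that $U^*=\mathbb R^n$. Let $C\subseteq U$ be nonempty and compact, and put $F(y)=\max_{c\in C}D(c,y)$.

**Corollary 3** ([5]). *The following are equivalent:*

- *(i) $Q$ is single-valued on $U$;*
- *(ii) $Q$ is single-valued and continuous on $U$;*
- *(iii) $F\circ\nabla f^*$ is continuously differentiable;*
- *(iv) $C$ is convex and $f$ is concave on $C$;*
- *(v) $C$ is a singleton.*

*If $f$ is $C^2$ on $U$ with positive definite Hessian, they are also equivalent to:*

- *(vi) $F$ is differentiable on $U$.*

*Proof.* If $C=\{c\}$, then $F=D(c,\cdot)$ and $F(\nabla f^*(s))=f(c)+f^*(s)-\langle s,c\rangle$. So (v) implies all the other conditions. Clearly (ii) implies (i). Theorem 1 shows that (i) implies (v), and strict convexity shows that (iv) implies (v).

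Finally, let $c$ be a farthest point from $y$. Then $F-D(c,\cdot)$ has a minimum at $y$. Differentiate in the variable $s=\nabla f(y)$ under (iii), and in $y$ under (vi). This gives, respectively,
$$\nabla(F\circ\nabla f^*)(s)=y-c\qquad\text{and}\qquad\nabla F(y)=\nabla^2f(y)(y-c).$$
Either equation determines $c$, so each of (iii) and (vi) implies (i). ∎

The last display also gives the two gradient formulas of [5, Theorem 6.5].
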